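# The AMM Trilemma Survives Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Shi and Zhang proved that no deterministic automated market maker (AMM) mechanism satisfies incentive compatibility, uniform pricing and weak local efficiency. We show that the impossibility persists when all three properties are relaxed simultaneously by arbitrary constant factors, even if the mechanism may randomize and withhold surplus.

We then consider batches in which all orders trade in one direction, the setting of the original proof. With $n$ users and prices allowed to differ by a factor $1+\varepsilon$, the best possible incentive ratio is
$$\Theta\big(\min\{n,\ \log(2+1/\varepsilon)\}\big).$$
The matching mechanisms settle exactly on the pricing curve, and their guarantees hold against users who submit multiple orders.

## 1. Previous results and what is new

Chan, Wu and Shi [2] constructed a batch AMM mechanism that, under fair sequencing, is incentive compatible (IC) and weakly locally efficient (wLE). Li, Shi and Zhang [1] proved that no deterministic mechanism with exact settlement satisfies IC, wLE and uniform pricing (UP), although any two are attainable. Their proof uses two buyers and exact first-order conditions.

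The closest subsequent results are the following.

- Zhang, Xia, Shi, Zhang, Han and Li [3] settled the main open question of [1]. Without fair sequencing, no deterministic anonymous mechanism with exact settlement is IC and wLE. They also show that this impossibility disappears if either Sybil orders or budget over-reporting is excluded.
- Shi, Zhang, Chung and Li [4] obtain IC and efficiency under censorship resilience by withholding surplus. They do not require uniform prices.
- Peng [5] considers randomized mechanisms for a constant-product pool whose product may increase. Exact UP and exact IC in expectation limit worst-case volume to an $O(q_{\min}/q_{\max})$ fraction of the optimum, where $q_{\min},q_{\max}$ bound the order sizes. As noted there, this neither implies nor follows from the trilemma.

These results leave open whether the three properties can hold approximately. We measure incentives by the *incentive ratio* of Chen, Deng and Zhang [6], the largest factor by which a deviation can multiply a user's utility. The trilemma of [1] excludes ratio $1$ for deterministic mechanisms with exactly uniform prices. For randomized wLE mechanisms we prove the following.

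| Batches | Allowed ratio between prices | Optimal incentive ratio |
|---|---|---|
| Two-sided, two users | any finite $K$ | $\infty$ |
| One-sided, $n$ users | $1$ | between $n/e$ and $n$ |
| One-sided, $n$ users | $1+\varepsilon$ | $\Theta(\min\{n,\log(2+1/\varepsilon)\})$ |
| One-sided, $n\ge2$ users | any finite $K$ | at least $1+1/(3K)$ |

Our lower bounds use no Sybil orders, over-reported quantities, anonymity assumption, reordering or infinite bids.

We borrow three ideas. The deviation to a very high rate and a fixed quantity comes from [1]. Comparing the deviation payoffs of two identical users with the total available surplus appears in [3]. Our first mechanism is a random dictatorship [7].

## 2. Model and theorems

**The pool.** The reserves $(X_0,Y_0)$ lie on the graph of a decreasing, strictly convex, differentiable bijection $Y:(0,\infty)\to(0,\infty)$, such as the constant-product curve. All theorems hold for every such curve and initial state. A net withdrawal of $s<X_0$ units of $X$ costs
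$$C(s)=Y(X_0-s)-Y_0 .$$
Thus $C(0)=0$, $C>-Y_0$, and $C(s)\to\infty$ as $s\uparrow X_0$.

Write $c=C'$ for the marginal price and $r_0=c(0)$. Write $a(s)=C(s)/s$ for the average price, with $a(0)=r_0$. Both $a$ and $c$ are positive, continuous and strictly increasing. For $p\ge r_0$ define
$$S(p)=a^{-1}(p),\qquad \pi(p)=c(S(p))\ge p .$$
The pool sells $S(p)$ units at average price $p$, so $C(S(p))=pS(p)$, and it ends at marginal price $\pi(p)$.

**Orders and outcomes.** An order has a type, a rate $v$ and a quantity $q$, where $v,q$ are positive and finite. Buy(X) and Sell(Y) orders *demand* $X$. Sell(X) and Buy(Y) orders *supply* $X$. The quantity is measured in the named asset.

An outcome gives order $j$ net gains $(x_j,y_j)$. An executed order trades in its own direction, within its quantity, at a positive price $-y_j/x_j$ no worse than its rate. It is *filled* if it trades its whole quantity.

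Put $s=\sum_jx_j$, which must be less than $X_0$. The outcome *settles exactly* if $-\sum_jy_j=C(s)$. It is *solvent* if $-\sum_jy_j\ge C(s)$, with any surplus $Y$ withheld. A randomized mechanism must meet all conditions on outcomes with probability one.

**Utility.** A Buy(X) user has utility $v\min\{x,q\}+y$, and a Buy(Y) user has utility $vx+\min\{y,q\}$. A Sell user has utility $vx+y$ if she sells at most $q$, and $-\infty$ otherwise. For outcomes within the true quantity, this is exactly the ranking in [1].

**Relaxed properties.** Let $\gamma,K,\beta\ge1$.

- **$\gamma$-IC:** whatever the other orders are, no deviation yields more than $\gamma$ times the truthful expected utility.
- **$K$-UP:** the prices of any two executed orders differ by at most a factor $K$.
- **$\beta$-wLE:** an unfilled demand order with $v\ge r_0$ has $v\le\beta c(s)$, and an unfilled supply order with $v\le r_0$ has $v\ge c(s)/\beta$.

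We omit a parameter when it equals $1$. A *simple deviation* replaces the true order by one order of the same type and no larger quantity. Identities and arrival times stay fixed. All our lower bounds need $\gamma$-IC only for simple deviations, so they also hold under fair sequencing.

**Theorem 1 (robust trilemma).**

(a) For all finite $\gamma,K,\beta\ge1$, no solvent randomized mechanism satisfies $\gamma$-IC, $K$-UP and $\beta$-wLE, even for two users.

(b) For $K=\beta=1$, this remains true if only Sell orders are allowed, with arbitrarily small quantities and rates arbitrarily close to $r_0$.

**Theorem 2 (one-sided lower bounds).** Suppose a solvent randomized mechanism satisfies $\gamma$-IC, $K$-UP and $\beta$-wLE on batches of $n$ Buy(X) orders. Write $K=1+\varepsilon$. Then
$$\frac{\gamma^n}{n!}+\varepsilon e^{\gamma}\ \ge\ 1. \tag{1}$$
If $n\ge2$, then also
$$\gamma\ \ge\ 1+\frac1{K+\sqrt{K^2+1}} . \tag{2}$$

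**Theorem 3 (one-sided mechanisms).** For batches of demand orders, there are randomized wLE mechanisms with exact settlement that satisfy, respectively:

(a) UP and $n$-IC, when the user faces $n-1$ other orders;

(b) $(1+\varepsilon)$-UP and $(6L-2)$-IC for any number of orders, where $\varepsilon>0$ and $L=\lceil\log_2(1+1/\varepsilon)\rceil$.

The deviator may submit any finite set of demand orders. For $\varepsilon\ge1$, mechanism (b) is deterministic.

Exchanging the assets gives the same results for batches of supply orders.

Let $\Gamma(n,\varepsilon)$ be the infimum incentive ratio of $(1+\varepsilon)$-UP, wLE mechanisms for one-sided batches with $n$ users. One term in (1) is at least $1/2$, and $n!\ge2(n/e)^n$. Theorems 2 and 3 therefore give:

**Corollary 4.** With $1/0=\infty$,
$$\max\Big\{1,\ \min\Big\{\frac ne,\ \ln\frac1{2\varepsilon}\Big\}\Big\}\ \le\ \Gamma(n,\varepsilon)\ \le\ \min\big\{n,\ 6\lceil\log_2(1+1/\varepsilon)\rceil\big\}.$$
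Hence $\Gamma(n,\varepsilon)=\Theta(\min\{n,\log(2+1/\varepsilon)\})$, with absolute constants. The bounds are unchanged if we allow withheld surplus, $\beta$-wLE, or Sybil demand orders.

## 3. Proof of Theorem 1

**Part (a).** Choose $0<w<c(-4KX_0)/\beta$ and a large $V>\beta r_0$. The true orders are
$$(\mathrm{Sell}(X),\,w,\,4KX_0)\qquad\text{and}\qquad(\mathrm{Buy}(X),\,V,\,2X_0).$$
If the seller reports rate $w$ and any quantity up to $4KX_0$, then $s\ge-4KX_0$, so $w<c(s)/\beta$. Since also $w<r_0$, $\beta$-wLE forces her order to be filled.

Suppose she reports truthfully and receives $R$ units of $Y$. Her price is $R/(4KX_0)$. By $K$-UP, the buyer pays at most $2X_0\cdot R/(4X_0)=R/2$. Solvency gives
$$R/2-R\ \ge\ C(s)\ >\ -Y_0 .$$
Her truthful utility is therefore below $2Y_0$, whatever $V$ is.

Now suppose she reports quantity $X_0$. Since $s<X_0$, the buyer receives fewer than $2X_0$ units and is unfilled. Thus $s\ge s_V:=c^{-1}(V/\beta)$. By solvency the buyer pays at least $C(s_V)$, so his price is at least $C(s_V)/(2X_0)$. By $K$-UP, the seller's utility is at least
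$$\frac{C(s_V)}{2K}-wX_0 .$$
This tends to infinity with $V$. Both bounds hold with probability one, so $\gamma$-IC fails for large $V$.

**Part (b).** Fix a small $q>0$, and let $w=c(-2q)$ and $0<\eta<r_0$. The true orders are
$$(\mathrm{Sell}(X),\,w,\,q)\qquad\text{and}\qquad(\mathrm{Sell}(Y),\,r_0+\eta,\,2r_0q).$$
The first order is always filled, because $c(s)\ge c(-q)>w$. Let $P\ge w$ be the uniform price. Solvency says $Ps\ge C(s)$.

Under truthful reports, $s>0$. Indeed, if the second order is unfilled, then $c(s)\ge r_0+\eta$. If it is filled, it receives at least $2r_0q/(r_0+\eta)>q$ units of $X$. Hence $P\ge a(s)>r_0$. The second user buys at most $2q$ units and has utility at most $2q\eta$.

Suppose she instead reports quantity $wq/2$. She then buys at most $q/2$ units, so $s\le-q/2$, and wLE forces her order to be filled. Dividing the solvency inequality by $s<0$ gives $P\le a(s)\le a(-q/2)<r_0$. Her utility is at least
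$$\frac{wq}{2}\Big(\frac{r_0}{a(-q/2)}-1\Big)>0,$$
independently of $\eta$. Letting $\eta\to0$ contradicts $\gamma$-IC. ∎

## 4. One-sided lower bounds

### Proof of Theorem 2

Write Buy(X) orders as (rate, quantity). Fix $\eta\in(0,1)$ and define
$$R_k=\eta^{\,n-k}X_0\quad(0\le k\le n),\qquad d_k=R_k-R_{k-1}=(1-\eta)R_k,$$
$$W=2\beta\,c(X_0-R_0),\qquad v=W/\eta,\qquad V=2\beta\,\pi(Kv).$$
For $1\le k\le n$, a *$k$-batch* has $k$ users, the *followers*, each submitting $(v,X_0)$. The remaining users, the *leaders*, submit $(V,d_{k+1}),\dots,(V,d_n)$, one order each. The leaders demand $X_0-R_k$ in total. There are finitely many $k$-batches, one for each assignment of users to roles.

**Outcomes of a $k$-batch.** Some follower is executed. Otherwise $s\le X_0-R_k$, so $\beta c(s)<v$, contrary to $\beta$-wLE.

Let $P\le v$ be the lowest price paid by an executed follower. Every price is at most $KP\le Kv$. Solvency gives $a(s)\le Kv$, so $\beta c(s)<V$ and every leader is filled.

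Since $s<X_0$, the followers receive fewer than $R_k$ units in total. Their total utility is thus at most $R_k(v-P)$.

**A recurrence.** Let $g_k\in[0,1]$ be the minimum of $\mathbb E[1-P/v]$ over all $k$-batches. In a minimizing batch, some follower has expected utility at most $R_kvg_k/k$.

If $k\ge2$, this follower can report $(V,d_k)$, producing a $(k-1)$-batch. There she is filled at a price of at most $KP$. Her expected utility is at least
$$d_kv\big(1-K(1-g_{k-1})\big)=d_kv\,(Kg_{k-1}-\varepsilon).$$

If $k=1$, she can report $(W,d_1)$. Total demand is then $X_0-R_0$, so $\beta c(s)<W$. She is filled at a price of at most $W$, and her utility is at least $d_1(v-W)=d_1v(1-\eta)$.

By $\gamma$-IC,
$$\gamma g_1\ge(1-\eta)^2,\qquad \gamma g_k\ge(1-\eta)\,k\,(Kg_{k-1}-\varepsilon)\quad(k\ge2).$$
Let $\eta\to0$ along a sequence on which $(g_1,\dots,g_n)$ converges. With $g_0=1$, the limits lie in $[0,1]$ and satisfy
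$$\gamma g_k\ge k\,(Kg_{k-1}-\varepsilon)\qquad(1\le k\le n). \tag{3}$$

**Solving the recurrence.** Since $K\ge1$, (3) implies
$$\frac{\gamma^kg_k}{k!}\ \ge\ \frac{\gamma^{k-1}g_{k-1}}{(k-1)!}-\varepsilon\,\frac{\gamma^{k-1}}{(k-1)!}.$$
Summing over $k$ and using $g_n\le1$ gives (1).

For $n\ge2$, (3) gives $g_1\ge1/\gamma$ and $\gamma\ge\gamma g_2\ge2(K/\gamma-\varepsilon)$. Thus $\gamma^2+2\varepsilon\gamma-2K\ge0$. It follows that $\gamma\ge1-K+\sqrt{K^2+1}$, which is (2). ∎

### Small orders

That proof uses orders comparable in size to the pool. With exact UP and exact settlement, a linear lower bound holds even for small orders.

**Proposition 5.** Fix $\delta>0$ and $n\ge2$. Suppose a randomized mechanism satisfies exact settlement, UP, wLE and $\gamma$-IC for $n$ Buy(X) orders with quantities at most $\delta$ and rates in $[r_0,r_0+\delta]$. Then $\gamma\ge(n-1)/(4e)$.

*Proof.* Put $\nu=n-1$. Choose $0<d<\min\{\delta,X_0/3\}$ with $V:=c(3d)\le r_0+\delta$. For $0<\rho<d/n$, set $v=a(d+\rho)$ and $R_k=2^{k-\nu}\rho$.

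One fixed user always submits $(V,d)$. In a $k$-batch, now with $0\le k\le\nu$, there are $k$ followers submitting $(v,\rho)$. The remaining users submit $(V,R_k),\dots,(V,R_{\nu-1})$.

Total demand is below $2d$, so all orders of rate $V$ are filled. They receive $d+\rho-R_k$ units. The uniform price is $a(s)$, and it is at most $v$ if any follower is executed. Hence $s\le d+\rho$ in every case, and the followers receive at most $R_k$ units.

Let $\mu_k\ge0$ be the minimum of $\mathbb E[v-a(s)]$ over $k$-batches. For $k\ge1$, some follower in a minimizing batch has expected utility at most $R_k\mu_k/k$. Reporting $(V,R_{k-1})$ gives her at least $R_k\mu_{k-1}/2$. Therefore $\mu_k\ge k\mu_{k-1}/(2\gamma)$, and
$$\frac{\nu!}{(2\gamma)^\nu}\ \le\ \frac{\mu_\nu}{\mu_0}\ \le\ \frac{a(d+\rho)-a(d)}{a(d+\rho)-a(d+\rho-2^{-\nu}\rho)} .$$
The function $a$ is continuously differentiable near $d$, with $a'(d)=(c(d)-a(d))/d>0$. So the right side tends to $2^\nu$ as $\rho\to0$. Thus $(4\gamma)^\nu\ge\nu!\ge(\nu/e)^\nu$. ∎

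## 5. Proof of Theorem 3

We define a benchmark $U$ that depends only on a user's true type and the other users' orders. We then show that truthful reporting earns a fraction of $U$, while no deviation earns more than a constant times $U$.

### 5.1 Allocations at a given price

Let $N$ be a finite set of demand orders. At price $p$, order $j$ can buy at most
$$Q_j(p)=\begin{cases}q_j&\text{for Buy}(X),\\ q_j/p&\text{for Sell}(Y).\end{cases}$$
Write $Q_A=\sum_{j\in A}Q_j$. We write $A+j$ and $A-j$ for adding and removing one order.

Let $\bar p$ be the least $p\ge r_0$ with $\sum_{v_j>p}Q_j(p)\le S(p)$. It exists by right-continuity. Minimality, together with a left limit at $\bar p$ when $\bar p>r_0$, gives
$$\sum_{v_j\ge p}Q_j(p)\ge S(p)\qquad(r_0\le p\le\bar p).$$

Consequently, for such $p$, any allocation of at most $S(p)$ units to orders of rate at least $p$, within the limits $Q_j(p)$, can be increased to total exactly $S(p)$ under the same constraints. We call this *completing at $p$*. Charging $p$ per unit then settles exactly.

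The *clearing outcome* fills all orders of rate above $\bar p$ and completes at $\bar p$. It satisfies UP and wLE.

### 5.2 The benchmark

Fix weights $\lambda_1,\lambda_2,\ldots\in[0,1]$. For a set $B$ of orders, list its rates as $b_1\ge b_2\ge\cdots$, padded with zeros. Call $B$ *$p$-admissible* if
$$b_1\le\pi(p)\qquad\text{and}\qquad\lambda_kb_k\le p\ \text{ for all }k.$$
These are the sets we allow to remain unfilled at price $p$. Admissibility is preserved by taking subsets, by raising $p$, and by adding orders of rate at most $p$.

For a set $H$ of orders and $p\ge r_0$, define
$$m_H(p)=S(p)-\min\{Q_{H\setminus B}(p):\ B\subseteq H\text{ is }p\text{-admissible}\}.$$
Each $B$ is admissible on a closed half-line of prices, so $m_H$ is upper semicontinuous. Closure under subsets gives two facts.

- **(F1)** If $H\subseteq H'$, then $m_{H'}\le m_H$.
- **(F2)** Suppose an allocation to $N$ at price $p$ has total $S(p)$, and its unfilled orders form a $p$-admissible set. Then each $M\subseteq N$ receives at most $m_{N\setminus M}(p)$ units in total.

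A user with true rate $v$ and quantity function $Q$, facing orders $H$, has benchmark
$$U=\max_{p\ge r_0}\ (v-p)_+\min\{Q(p),m_H(p)\}.$$
The maximum is attained and is nonnegative.

A *parcel* is a purchase of $z$ units at prices of at least $p$, for some $p\ge r_0$ with $z\le m_H(p)$.

**Lemma 6.** If a user's purchases can be divided into $\ell$ parcels, her utility is at most $\ell U$.

*Proof.* Let the parcels have parameters $(z_i,p_i)$. A Buy(X) user has utility at most
$$\sum_i\big(v\min\{z_i,q\}-p_iz_i\big)\le\sum_i(v-p_i)_+\min\{z_i,q\}\le\ell U .$$
A Sell(Y) user with finite utility spends at most $q$. Hence $z_i\le Q(p_i)$ for each $i$, and her utility is at most $\sum_i(v-p_i)z_i\le\ell U$. ∎

For $j\in N$, let $U_j$ be the benchmark of its reported type against $N-j$, and write $m_j=m_{N-j}$. Call $j$ *active* if $U_j>0$.

**Lemma 7.** Let $j$ be active, let $p$ attain $U_j$, and put $z=\min\{Q_j(p),m_j(p)\}$. Then $z>0$, $p<v_j$ and $p\le\bar p$. Moreover, $z=Q_j(p)$ or $v_j\le\pi(p)$.

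*Proof.* The first two claims follow from $U_j>0$. They give $p\le\bar p$ when $v_j\le\bar p$. If $v_j>\bar p$, the orders of rate at most $\bar p$ form a $\bar p$-admissible set, so $m_j(\bar p)\ge Q_j(\bar p)$. Since $(v_j-p)Q_j(p)$ is strictly decreasing for $p<v_j$, again $p\le\bar p$.

Suppose $z<Q_j(p)$ and $\pi(p)<v_j$. Write $z=m_j(p)=S(p)-T$, where $T\ge0$. For $p'$ slightly above $p$, we have $m_j(p')\ge S(p')-T$. Hence
$$(v_j-p')m_j(p')\ \ge\ v_jS(p')-C(S(p'))-(v_j-p')T\ >\ U_j .$$
The strict inequality holds because the middle expression equals $U_j$ at $p'=p$ and strictly increases while $\pi(p')<v_j$. By continuity, also $(v_j-p')Q_j(p')>U_j$. This contradicts the maximality of $U_j$. ∎

### 5.3 Exact uniform pricing: part (a)

Take all $\lambda_k=0$. The mechanism chooses $j\in N$ uniformly at random. If $j$ is inactive, it outputs the clearing outcome. Otherwise it takes $p,z$ from Lemma 7, gives $z$ units to $j$, fills every other order of rate above $\pi(p)$, and completes at $p$.

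This is possible because $z\le m_j(p)$ and $p\le\bar p$. The outcome has a uniform price and settles exactly. It is wLE by construction and by the last claim of Lemma 7.

A truthful user always has nonnegative utility. She has utility at least $U$ when chosen, so her expected utility is at least $U/n$.

After any deviation, every outcome has a uniform price $p$ and total $S(p)$. Its unfilled orders form a $p$-admissible set. By (F2), the deviator's purchases form one parcel, so her utility is at most $U$. This proves part (a).

### 5.4 Nearly uniform pricing: part (b)

Now take
$$\lambda_k=1-2^{-k}\quad(k<L),\qquad\lambda_k=1\quad(k\ge L).$$
A $p$-admissible set then contains at most $L-1$ orders of rate above $p$. Our choice of $L$ gives $(1-2^{-L})^{-1}\le1+\varepsilon$.

We first give each active order a *plan* that secures half its benchmark.

**Lemma 8.** Each active $j$ has prices $t_j,\tau_j$, a quantity $z_j$ and a set $B_j\subseteq N-j$ with the following properties.

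1. $r_0\le t_j\le\tau_j\le\min\{\bar p,\ \pi(t_j),\ (1+\varepsilon)t_j\}$, and $t_j<v_j$.
2. $0<z_j\le Q_j(t_j)$, and $z_j(v_j-t_j)\ge U_j/2$.
3. $B_j$ is $t_j$-admissible, and $z_j+Q_{N\setminus(B_j+j)}(t_j)\le S(t_j)$.
4. Put $B_j^+=B_j$ if $z_j=Q_j(t_j)$, and $B_j^+=B_j+j$ otherwise. All rates in $B_j^+$ are at most $\pi(t_j)$. Either $B_j^+$ is $\tau_j$-admissible or $\tau_j=\bar p$.

*Proof.* Take $p,z$ from Lemma 7, and let $B$ attain the minimum defining $m_j(p)$. Put $h=(p+v_j)/2$. Let $t$ be the least price in $[p,h]$ with $Q_j(t)=z$, or let $t=h$ if there is none. Then $t<v_j$, and $(t,z,B)$ satisfies properties 2 and 3.

If $t\ge\bar p$, take $t_j=\tau_j=\bar p$, $z_j=Q_j(\bar p)$ and $B_j=\{k:v_k\le\bar p\}$. All four properties follow from the definition of $\bar p$ and from $z_j\ge z$.

Otherwise take $(t_j,z_j,B_j)=(t,z,B)$. If $z=Q_j(t)$, setting $\tau_j=t$ finishes the proof.

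In the remaining case, $t=h$ and $z<Q_j(p)$. Lemma 7 gives $v_j\le\pi(p)$, so all rates in $B+j$ are at most $\pi(t)$. Let $b_k$ and $b'_k$ be the sorted rates of $B$ and $B+j$. We claim that
$$(1-2^{-k})\,b'_k\le t\qquad(1\le k\le L). \tag{4}$$
If $b'_k>v_j$, then $b'_k=b_k$, and (4) follows from the $p$-admissibility of $B$. If $b'_k\le v_j$, then
$$(1-2^{-k})b'_k=\tfrac12\big(1-2^{-(k-1)}\big)b'_k+\tfrac12b'_k\ \le\ \tfrac12p+\tfrac12v_j=t .$$
Here the first summand vanishes for $k=1$. For $k\ge2$ we used $b'_k\le b_{k-1}$ and the admissibility of $B$.

Put $\tau'=\max\{t,b'_L\}$. By (4), $B+j$ is $\tau'$-admissible and $\tau'\le(1+\varepsilon)t$. Also $\tau'\le\pi(t)$. Take $\tau_j=\min\{\tau',\bar p\}$. ∎

Fix a plan for every active order. The *lot* of order $k$ is the purchase of $z_k$ units at price $t_k$. The next lemma serves many plans in one outcome.

**Lemma 9.** Let $j$ be active. Let $D$ be a set of active orders that contains $j$, is disjoint from $B_j$, and satisfies $t_k\ge t_j$ for all $k\in D$. There is an outcome $O(j,D)$ with exact settlement, wLE and $(1+\varepsilon)$-UP such that:

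(i) each $k\in D$ has utility at least $U_k/2$ at its reported type;

(ii) the purchases consist of lots for some orders in $D$, together with *regular* purchases at price $\tau_j$;

(iii) the regular purchases of any $M\subseteq N$ total at most $m_{N\setminus M}(\tau_j)$.

*Proof.* Write $t=t_j$ and $\tau=\tau_j$.

*A reference allocation.* If $\tau=\bar p$, let $\xi$ be the clearing allocation. Otherwise, fill the orders outside $B_j^+$ of rate above $\tau$, and complete at $\tau$ to obtain $\xi$. This is possible because property 3 gives
$$Q_{N\setminus B_j^+}(\tau)\le Q_{N\setminus B_j^+}(t)\le S(t)\le S(\tau).$$
In both cases, $\xi$ has total $S(\tau)$, serves only orders of rate at least $\tau$, and fills every order outside $B_j^+$ of rate above $\tau$. Its unfilled orders form a $\tau$-admissible set. We will give each order $k$ at most $\xi_k$ regular units, so (iii) will follow from (F2).

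*Initial purchases.* Give each order in $D'=\{k\in D:t_k\le\tau\}$ its lot. Note that $j\in D'$.

For each $k\in N$, let $w_k$ be the smaller of $\xi_k$ and the amount that $k$ can still buy at price $\tau$. All prices used are at most $\tau$. So after buying $w_k$ regular units, order $k$ holds at least $\xi_k$ units in total, and it is filled if $\xi_k=Q_k(\tau)$.

Let
$$F=\{k\ne j:v_k>\pi(t)\}\ \cup\ (D\setminus D').$$
Orders in $F$ lie outside $B_j+j$ and have rate above $\tau$. Give each of them $w_k$ regular units, which fills it.

Every unfilled order now has rate at most $\pi(t)$. For $j$, this follows from property 4. Only orders outside $B_j$ have been served, all at prices of at least $t$, and $j$ holds $z_j$ units. By property 3, the total allocated is at most $S(t)$.

*Exact settlement.* Increase the regular purchases of all orders $k\notin F$ continuously from $0$ towards $w_k$. The total starts at or below $S(t)$ and would end at or above $\sum_k\xi_k=S(\tau)$.

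All prices lie in $[t,\tau]$. When the total equals $S(t)$, revenue is at least $tS(t)=C(S(t))$. When it equals $S(\tau)$, revenue is at most $\tau S(\tau)=C(S(\tau))$. By continuity, we can stop at a total $s\in[S(t),S(\tau)]$ where revenue equals $C(s)$.

*Verification.* Since $c(s)\ge\pi(t)$, the outcome is wLE. It is $(1+\varepsilon)$-UP because $\tau\le(1+\varepsilon)t$. No order exceeds its quantity or buys any unit above its rate.

An order in $D'$ obtains at least $U_k/2$ from its lot. An order in $D\setminus D'$ is filled at price $\tau<t_k$, so it obtains
$$Q_k(\tau)(v_k-\tau)\ge z_k(v_k-t_k)\ge U_k/2 .$$
This proves (i), and (ii) holds by construction. ∎

**The mechanism.** If no order is active, output the clearing outcome. Otherwise let $j^*$ be an active order with the smallest $t_j$. Form a list of exactly $L$ outcomes:

- The first is $O(j^*,D^*)$, where $D^*$ consists of all active orders outside $B_{j^*}$.
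- For each active $k\in B_{j^*}$, include $O(k,\{k\})$.
- Fill any remaining positions with the clearing outcome.

There are at most $L-1$ outcomes of the second kind, because each such $k$ has $v_k>t_k\ge t_{j^*}$ and $B_{j^*}$ is $t_{j^*}$-admissible. Output a uniformly random member of the list.

**Truthful utility.** Every active order obtains at least half its benchmark in some listed outcome, and nonnegative utility in the others. A truthful user therefore expects at least $U/(2L)$.

**Deviation utility.** Suppose a user facing $H$ submits a set $M$ of orders, so that $N=H\cup M$. In the clearing outcome, her purchases form one parcel by (F2). In any other outcome, her regular purchases form one parcel by Lemma 9(iii). Each of her lots is also a parcel, because property 3 and (F1) give
$$z_k\le m_{N-k}(t_k)\le m_H(t_k).$$
Thus she receives at most two parcels in each listed outcome other than the first.

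In the first outcome she may receive many lots. Among her orders that receive one, let $k$ have the smallest $t_k$. Every other such order $i$ has $v_i>t_i\ge t_k$, so at most $L-1$ of them belong to $B_k$.

Let $A$ be the set of the remaining ones, excluding $k$. For $i\in A$ we have $z_i\le Q_i(t_i)\le Q_i(t_k)$. Property 3 for $k$ now gives
$$z_k+\sum_{i\in A}z_i\ \le\ S(t_k)-Q_{H\setminus B_k}(t_k)\ \le\ m_H(t_k).$$
So the lots of $A+k$ together form a single parcel. Counting her lots in $B_k$ and her regular purchases, she receives at most $L+1$ parcels in the first outcome.

By Lemma 6, her expected utility is at most
$$\frac{(L+1)+2(L-1)}{L}\,U=(6L-2)\cdot\frac{U}{2L}.$$
This proves $(6L-2)$-IC. If $\varepsilon\ge1$, then $L=1$ and the mechanism is deterministic. This completes the proof of Theorem 3. ∎

## 6. Large price differences

When surplus may be withheld, the excess over $1$ in (2) also has the right order.

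**Proposition 10.** For $K>1$ and Buy(X) orders, there is a deterministic solvent mechanism that is wLE, $K$-UP, and $\frac K{K-1}$-IC against single-order deviations. Hence, for $n\ge2$ and $K\ge2$, the optimal ratio in this setting is $1+\Theta(1/K)$.

*Proof.* Choose $x$ to maximize $\sum_jv_jx_j-C(s)$ subject to $0\le x_j\le q_j$, and put $c^*=c(s)$. Executed orders have $v_j\ge c^*$ and unfilled orders have $v_j\le c^*$, so wLE holds.

Let
$$P_j=\max_{x'}\Big(\sum_{k\ne j}v_kx'_k-C(s')\Big)-\Big(\sum_{k\ne j}v_kx_k-C(s)\Big),$$
where $x'$ ranges over allocations to the other orders and $s'$ is its total. These are the Vickrey–Clarke–Groves (VCG) payments, under which truthful reporting is a dominant strategy [8].

Keeping the other allocations fixed and using convexity gives
$$P_j\ge C(s)-C(s-x_j)\ge a(s)\,x_j .$$
For an upper bound, use $C(s')\ge C(s)+c^*(s'-s)$ and $(v_k-c^*)x'_k\le(v_k-c^*)x_k$. These give $P_j\le c^*x_j$.

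Charge order $j$ the amount $(1-1/K)P_j+c^*x_j/K$. This is at least $P_j$, so the outcome is solvent. All prices lie in $[c^*/K,c^*]$.

A truthful user keeps at least a fraction $1-1/K$ of her VCG utility. A deviator pays at least the VCG payment for her report, so she obtains at most her truthful VCG utility. ∎

## 7. Scope and open questions

The mechanisms of Theorem 3 do not need fair sequencing, since the proofs allow all ties and completions to be resolved arbitrarily. They do assume that orders cannot be censored and that the final lottery is unbiased.

Theorem 1(a) and Theorem 2 use large price movements. This is unavoidable for large $K$: the mechanism of [2] already satisfies $K$-UP whenever the pool price moves by at most a factor $K$.

We have not determined the leading constants in Corollary 4, or whether deterministic mechanisms can match it for small $\varepsilon$. Our impossibility results all assume some bound on price differences, so they do not decide whether the theorem of [3] extends to randomized mechanisms.

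## References

1. Y. Li, E. Shi, M. Zhang. *A Trilemma in AMM Mechanism Design.* arXiv:2605.27602, 2026.
2. T-H. H. Chan, K. Wu, E. Shi. *Mechanism Design for Automated Market Makers.* arXiv:2402.09357, 2024.
3. C. Zhang, L. Xia, E. Shi, M. Zhang, Q. Han, Y. Li. *Tight Characterizations of AMM Mechanism Design under Weak Efficiency.* arXiv:2610.36635, 2026.
4. E. Shi, M. Zhang, H. Chung, Y. Li. *Otter: A Provably MEV-Resilient Automated Market Maker via Surplus Redistribution.* arXiv:2609.03474, 2026.
5. Z. Peng. *Uniform-Price Mechanism Design for Automated Market Makers.* arXiv:2610.23547, 2026.
6. N. Chen, X. Deng, J. Zhang. *How Profitable Are Strategic Behaviors in a Market?* ESA, 2011.
7. A. Gibbard. *Manipulation of Schemes That Mix Voting with Chance.* Econometrica 45, 1977.
8. T. Groves. *Incentives in Teams.* Econometrica 41, 1973.
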